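\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Sch}{\mathcal S}
\newcommand{\DD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The critical index with two matrix weights]
{The Critical Index for Commutators with Two Matrix Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U,V$ be matrix $\mathcal A_2$ weights on $\R^d$, $d\geq2$, and let
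$C_{B,T}:L^2(U)\to L^2(V)$ be the commutator of a matrix symbol with a
non-degenerate Calder\'on--Zygmund operator. We show that its
$\Sch^{d,\infty}$ norm is comparable to
$\|V^{1/2}(\nabla B)U^{-1/2}\|_{L^d}$ on every cube if and only if the
weights support a Poincar\'e inequality. Under this condition we prove a
Weyl law for homogeneous multipliers. For some scalar $A_2$ weights the
space of symbols with $C_{B,T}\in\Sch^{d,\infty}$ contains $\ell^\infty$
and is not a weighted Sobolev space. This answers a question of Lacey, Li,
Wick and Wu.

We also show that the Janson--Wolff cut-off at $d$, which has been
asserted for two weights, fails. Membership in $\Sch^r$ forces a constant
symbol for all pairs of weights exactly when $r\leq d-1$, and the cut-off
of an individual pair can be any number larger than $d-1$.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

This paper concerns the singular values of two-weight commutators on
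$\R^d$, $d\geq2$, at and below the exponent $d$. Without weights, Janson
and Wolff showed that the commutator of $b$ with a Riesz transform $R_j$
lies in $\Sch^d$ only for constant $b$ \cite{JW}. Rochberg and Semmes
described membership in $\Sch^{d,\infty}$ by mean oscillations \cite{RS},
and their condition is equivalent to $\nabla b\in L^d$
\cite{CST,Frank,LMSZ}. Frank, Sukochev and Zanin found the asymptotics of
the singular values \cite{FSZ}. See \cite{MXZ} for operator-valued
symbols and \cite{HytRough} for asymptotic bounds with general kernels.
The cut-off and the Sobolev characterization persist for a scalar symbol
and a single scalar or matrix weight \cite{GLW,HytSch,HQ}.

Lacey, Li, Wick and Wu \cite{LLWW} characterized the Riesz commutators
in $\Sch^r$, $r>d$, and in $\Sch^{d,\infty}$ for two scalar weights. They
asked whether their endpoint oscillation space is some two-weight Sobolev
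space. Li, Liang, Shen and Wick \cite{LLSW} extended the
characterizations to matrix weights and matrix symbols. They proved that
a Sobolev condition is necessary for $C^1$ symbols and sufficient for
uniformly elliptic weights, and left the general case open.

Throughout, $U,V$ are $m\times m$ matrix $\mathcal A_2$ weights,
$B:\R^d\to\C^{m\times m}$ is locally integrable, and $T$ is a
Calder\'on--Zygmund operator with a non-degenerate $\delta$-standard
scalar kernel. Schatten norms of $C_{B,T}=[M_B,T\otimes I_m]$ are taken
from $L^2(U)$ to $L^2(V)$. We write $|X|$ for the Hilbert--Schmidt norm
of a matrix and $d'=d/(d-1)$. For a cube $Q$, let $B_Q=\av B_Q$,
$\U_Q=\av U_Q^{1/2}$, $\V_Q=\av V_Q^{1/2}$ and
$$
 o_Q(B)=\fint_Q|\V_Q(B-B_Q)\U_Q^{-1}|.
$$
Let $\D$ be the family of triples $3P$ of standard dyadic cubes, and let
$o(B)=\{o_Q(B)\}_{Q\in\D}$.

\medskip
\noindent\textbf{Theorem A.}
If $2d/(d+2\delta)<r<\infty$ and $1\leq q\leq\infty$, then
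$$
 \|C_{B,T}\|_{\Sch^{r,q}}\simeq\|o(B)\|_{\ell^{r,q}}.
$$

For Riesz transforms the range is $r>1$. Theorem A extends
\cite[Theorem C(i), (iii)]{LLSW} to general kernels and to exponents
below $d$. Hyt\"onen and Quan obtained the same range for a scalar symbol
and $U=V$ \cite{HQ}.

It is stated in \cite[Theorem 1.3]{LLWW}, and deduced from there in
\cite[Theorem C(ii)]{LLSW}, that $C_{B,R_j}\in\Sch^d$ only for constant
$B$. \emph{This is not true for all $A_2$ weights.} Let $d=2$, let $b$ be
the indicator of the unit disc, and let $V=1/U=|1-|x||^{3/4}$. Then
$$
 \|C_{b,R_j}\|_{\Sch^2}^2\lesssim
 \iint_{|x|<1<|y|}\frac{V(x)V(y)}{|x-y|^4}\,dx\,dy
 \lesssim1+\int_0^1\!\!\int_0^1\frac{(uv)^{3/4}}{(u+v)^3}\,du\,dv<\infty.
$$
The correct statement involves
$$
 \Lambda(x)=|V^{-1/2}(x)|\,|U^{1/2}(x)|,
$$
which is the Bloom weight when $m=1$. It is always locally integrable.

\medskip
\noindent\textbf{Theorem B.}
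Let $1\leq p\leq d'$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $\Lambda\in L^p_\loc$ and $C_{B,T}\in\Sch^r$ with
$0<r\leq(d-1)p$, then $B$ is constant.
\item If $r>(d-1)p$, there are scalar $A_2$ weights with
$\Lambda\in L^p_\loc$ for which the indicator $b$ of the unit ball
satisfies $C_{b,R_j}\in\Sch^r$.
\item Let $r_*(U,V)$ be the infimum of the $r$ such that
$C_{B,R_j}\in\Sch^r$ for some non-constant $B$. Then $r_*(U,V)>d-1$, and
every value in $(d-1,\infty)$ occurs for scalar weights.
\end{enumerate}

We turn to the Sobolev question. For $B\in W^{1,1}_\loc$ put
$$
 GB=\bigg(\sum_{k=1}^d|V^{1/2}(\partial_kB)U^{-1/2}|^2\bigg)^{1/2}.
$$
As in \cite{LLSW}, $\dot W^{1,d}_{V,U}$ is the space of these $B$ with
$GB\in L^d$. The desired characterization is
\begin{equation}\label{S}\tag{S}
 C_{B,T}\in\Sch^{d,\infty}\iff B\in\dot W^{1,d}_{V,U},
 \qquad\|C_{B,T}\|_{\Sch^{d,\infty}}\simeq\|GB\|_{L^d},
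\end{equation}
for all $B\in L^1_\loc$. We compare it with the Poincar\'e inequality
\begin{equation}\label{P}\tag{P}
 o_Q(B)\leq C\|GB\|_{L^d(Q)}
 \qquad\text{for all cubes $Q$ and all }B\in W^{1,1}_\loc,
\end{equation}
and with the reverse H\"older condition
\begin{equation}\label{RH}\tag{RH}
 \sup_Q\fint_Q\big(|\V_QV^{-1/2}|\,|U^{1/2}\U_Q^{-1}|\big)^{d'}<\infty.
\end{equation}
If $\Omega$ is a cube or $\R^d$, let
$C^\Omega_{B,T}=\one_\Omega C_{B,T}\one_\Omega$.

\medskip
\noindent\textbf{Theorem C.}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $B\in W^{1,1}_\loc$, then
$\|GB\|_{L^d(\Omega)}\lesssim\|C^\Omega_{B,T}\|_{\Sch^{d,\infty}}$.
If $\Lambda\in L^{d'}_\loc$, then every $B$ with
$C_{B,T}\in\Sch^{d,\infty}$ belongs to $W^{1,1}_\loc$.
\item The reverse inequality holds for all $B\in W^{1,1}_\loc$ and all
cubes $\Omega$, with one constant, if and only if \eqref{P} holds. It
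then holds for $\Omega=\R^d$ as well.
\item Assume \eqref{P}. If $\Lambda\in L^{d'}_\loc$, then \eqref{S}
holds. The converse is true provided that
$|V^{1/2}|\,|U^{-1/2}|\in L^d_\loc$, that is, provided that
$C_c^\infty\subset\dot W^{1,d}_{V,U}$.
\item Condition \eqref{RH} implies \eqref{P} and \eqref{S}.
\end{enumerate}

For $m=1$, \eqref{RH} says that the Bloom weight is in $RH_{d'}$. Since
$d'\leq2$, it holds whenever one weight is uniformly elliptic and the
other is any matrix $\mathcal A_2$ weight. The condition
$\Lambda\in L^{d'}_\loc$ is the usual one under which weighted Sobolev
spaces are defined \cite{KO}.

\medskip
\noindent\textbf{Theorem D.}
Let $T$ be a Fourier multiplier whose symbol
$\mathfrak m\in C^\infty(\R^d\setminus\{0\})$ is homogeneous of degree
zero. If \eqref{P} holds and $B\in\dot W^{1,d}_{V,U}$, then
$$
 \lim_{n\to\infty}n\,s_n(C_{B,T})^d
 =\frac1{d(2\pi)^d}\int_{\R^d}\int_{\mathbb S^{d-1}}
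 \bigg\|\sum_{k=1}^d\partial_k\mathfrak m(\xi)\,
 V^{1/2}(x)\partial_kB(x)U^{-1/2}(x)\bigg\|_{\Sch^d}^d d\xi\,dx.
$$
For arbitrary $U,V\in\mathcal A_2$, the formula holds if
$B\in W^{1,1}_\loc$ and there is $g\in L^d$ with
$o_Q(B)\leq\|g\|_{L^d(Q)}$ for all cubes $Q$.

\medskip
The last assertion covers scalar symbols in $\dot W^{1,d}$ when $U=V$.
The limit is then independent of the weight. Our final result shows that
\eqref{S} can fail even for locally bounded weights with locally bounded
inverses.

\medskip
\noindent\textbf{Theorem E.}
Let $m=1$ and $V=1/U=(1+|x_1|)^a$ with $-1<a<1$. Then \eqref{P} holds if
and only if $a<1/d'$, and \eqref{S} holds if and only if $a\neq1/d'$.
For $a=1/d'$ there are $b_j\in C_c^\infty$ with disjoint supports such
that $\|Gb_j\|_{L^d}\leq2^{-j}$ and
$$
 \|C_{b,T}\|_{\Sch^{d,\infty}}\simeq\sup_j|c_j|
 \qquad\text{for every }b=\sum_jc_jb_j .
$$

The spaces $L^p(\mu)$, $1\leq p<\infty$, contain no copy of
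$\ell^\infty$. So for $a=1/d'$ the endpoint space is not isomorphic to a
Sobolev space of finite exponent, whatever weight or measure is used.
This answers the question in \cite{LLWW} in the negative.

\subsection*{Proof strategy}
The main step is Proposition~\ref{prop:count}, which passes from a
Poincar\'e inequality to a weak $\ell^d$ bound. The usual maximal
function argument needs a Poincar\'e exponent below $d$. We use instead
that a cube stays connected when a small subcube is removed. The
oscillation therefore decays geometrically along a nested chain of cubes
unless the energy branches, and branch points can be counted. Counting
of this kind comes from nonlinear approximation; compare \cite{CDPX}.

For Theorem A we estimate the kernel on Whitney blocks, using the
Carleson averaging of \cite{RS}. The estimate applies to more general
kernels than those of commutators. This matters in Theorem D, because
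smooth symbols need not lie in $\dot W^{1,d}_{V,U}$. There we approximate
the coefficients $V^{1/2}(\partial_kB)U^{-1/2}$ rather than $B$, and
compare with a pseudodifferential operator.

\subsection*{Further comments}
The scalar examples also give examples with one matrix weight: take
$U=V=\operatorname{diag}(w,1/w)$ and $B=b\,e_1e_2^*$. Our necessary and
sufficient condition concerns the estimate on all cubes. We do not give
one for \eqref{S} on $\R^d$ alone; by Theorem E, that property can fail
at an isolated exponent in a family of power weights. No result that we
quote from \cite{LLSW} depends on its Theorem C(ii).

\section{Definitions and local estimates}

Cubes are half-open with sides parallel to the axes, and $\ch^k(Q)$ is
the $k$th generation of dyadic descendants of $Q$. Let $\D_0$ be the
standard dyadic system. The family $\D$ is a union of $3^d$ dyadic
systems. We write $\D(\Omega)$ for its members contained in a set
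$\Omega$. Unless indicated, constants depend only on $d,m$, the
exponents, the kernel constants, the $\mathcal A_2$ characteristics and
the constant in \eqref{P} or \eqref{RH} when it is assumed.

A kernel is $\delta$-standard, $0<\delta\leq1$, if
$|K(x,y)|\lesssim|x-y|^{-d}$ and
$$
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
 \lesssim|x-x'|^\delta|x-y|^{-d-\delta}
$$
for $|x-x'|\leq|x-y|/2$. It is non-degenerate if, for all $x$ and $t>0$,
there is $y$ with $|x-y|\geq t$ and $|K(x,y)|+|K(y,x)|\gtrsim t^{-d}$.

We follow the convention of \cite{LLSW}:
$C^\Omega_{B,T}\in\Sch^{r,q}$ means that an operator of this class
represents the form
$$
 \iint_{\Omega\times\Omega}K(x,y)
 \langle(B(x)-B(y))f(y),g(x)\rangle\,dy\,dx
$$
on bounded $f,g$ with disjoint compact supports. Otherwise the norm is
infinite. A compact operator is determined by this form, and if
$o(B)\in\ell^{r,q}$ it is the usual commutator; see
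\cite[Section 5]{LLSW} and Lemma~\ref{lem:JN} below. On unweighted
$L^2$, the unitarily equivalent operator has kernel $KH_B$, where
$$
 H_B(x,y)=V^{1/2}(x)(B(x)-B(y))U^{-1/2}(y).
$$

For a sequence $c$ with decreasing rearrangement $c^*$, put
$$
 \DD(c)=\limsup_{n\to\infty}n(c_n^*)^d
 =\limsup_{t\downarrow0}t^d\,\#\{|c|>t\}.
$$
For a compact operator $S$, put $\DD(S)=\DD(\{s_n(S)\})$. Ky Fan's
inequality gives
\begin{equation}\label{eq:KF}
 |\DD(S)^{1/(d+1)}-\DD(S')^{1/(d+1)}|\leq\DD(S-S')^{1/(d+1)},
\end{equation}
and the same bound with lower limits on the left
\cite[Section 11.6]{BSbook}.

\subsection{Reducing matrices}
Put $\rho_Q(X)=|\V_QX\U_Q^{-1}|$ and
$$
 \gamma_Q=|U^{1/2}\U_Q^{-1}|+|U^{-1/2}\U_Q|
          +|V^{1/2}\V_Q^{-1}|+|V^{-1/2}\V_Q|.
$$
By the reverse H\"older inequality for matrix $\mathcal A_2$ weights
\cite{CG,LLSW}, there is $\sigma>2$ such that
$\fint_Q\gamma_Q^\sigma\lesssim1$ for all $Q$. For cubes $P\subset Q$,
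let
$$
 \kappa(P,Q)=\bigg(\fint_P\gamma_Q^\sigma\bigg)^{1/\sigma}
 \lesssim(|Q|/|P|)^{1/\sigma}.
$$
The matrices $\U_P\U_Q^{-1}$, $\V_P\V_Q^{-1}$ and their inverses have
norm at most $\gamma_P(x)\gamma_Q(x)$ for almost every $x$. Averaging
over $P$ bounds these norms by $C\kappa(P,Q)$. Thus
$\rho_Q\lesssim\kappa(P,Q)^2\rho_P$, and $\rho_Q\simeq\rho_P$ when
$|P|\simeq|Q|$.

The quotient of $\Lambda$ and $|\V_Q^{-1}||\U_Q|$ lies between
$\gamma_Q^{-2}$ and $\gamma_Q^2$, and $\gamma_Q\lesssim1$ on half of $Q$.
Hence
\begin{equation}\label{eq:Lambda}
 \Lambda\in L^{\sigma/2}_\loc,\qquad
 \fint_Q|B-B_Q|\lesssim\av\Lambda_Q\,o_Q(B).
\end{equation}

Fix $2<s<\tau<\sigma$ and define
$$
 \|F\|_Q=\bigg(\fint_Q|V^{1/2}F\U_Q^{-1}|^\tau
 +|\V_QFU^{-1/2}|^\tau\bigg)^{1/\tau},
 \qquad\lambda_Q=\|B-B_Q\|_Q.
$$
For a constant matrix $X$ and $P\subset Q$, the preceding bounds give
\begin{equation}\label{eq:norms}
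 \|X\|_Q\lesssim\rho_Q(X),\qquad
 \fint_Q\rho_Q(F)\lesssim\|F\|_Q,\qquad
 \|\one_PF\|_Q\lesssim\Big(\frac{|P|}{|Q|}\Big)^{1/\tau}
 \kappa(P,Q)\|F\|_P.
\end{equation}
We also have
\begin{equation}\label{eq:H}
 o_Q(B)\lesssim\bigg(\fint_Q\fint_Q|H_B|^s\bigg)^{1/s}
 \leq\bigg(\fint_Q\fint_Q|H_B|^\tau\bigg)^{1/\tau}\lesssim\lambda_Q.
\end{equation}
The first inequality follows from
$\rho_Q(B(x)-B(y))\leq\gamma_Q(x)|H_B(x,y)|\gamma_Q(y)$. The last follows
from
$$
 |H_B(x,y)|\leq|V^{1/2}(x)(B(x)-B_Q)\U_Q^{-1}|\,\gamma_Q(y)
 +\gamma_Q(x)\,|\V_Q(B(y)-B_Q)U^{-1/2}(y)|.
$$

\subsection{Two oscillation lemmas}
We abbreviate $o_Q=o_Q(B)$. The first lemma is a variant of the Haar
characterization in \cite{LLSW}.

\begin{lemma}\label{lem:JN}
If $0<1/p\leq1/\tau-1/\sigma$, then every cube $Q$ satisfies
\begin{equation}\label{eq:JN}
 \lambda_Q\lesssim\sum_{k\geq0}2^{-kd/p}
 \bigg(\sum_{P\in\ch^k(Q)}o_P^p\bigg)^{1/p}.
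\end{equation}
Consequently $\|\lambda\|_{\ell^{r,q}(\D)}\lesssim\|o(B)\|_{\ell^{r,q}}$
for $1<r<\infty$ and $1\leq q\leq\infty$.
\end{lemma}

\begin{proof}
Let $\Delta_PB=\sum_{P'\in\ch^1(P)}(B_{P'}-B_P)\one_{P'}$. Since
$\rho_P(B_{P'}-B_P)\leq2^do_P$, we have $\|\Delta_PB\|_P\lesssim o_P$.
By disjointness and \eqref{eq:norms},
$$
 \bigg\|\sum_{P\in\ch^k(Q)}\Delta_PB\bigg\|_Q^\tau
 \lesssim2^{-kd}\sum_{P\in\ch^k(Q)}\kappa(P,Q)^\tau o_P^\tau.
$$
Apply H\"older's inequality and
$2^{-kd}\sum_P\kappa(P,Q)^\sigma\lesssim1$. The martingale series
converges to $B-B_Q$ almost everywhere on $Q$, so Fatou's lemma gives
\eqref{eq:JN}. Its right side is a sublinear operator that is bounded on
$\ell^1(\D)$ and $\ell^p(\D)$. Take $p>r$ and interpolate.
\end{proof}

The oscillation $\omega_Q^{\rm HS}(B)$ of \cite{LLSW} lies between
multiples of $o_Q$ and $\lambda_Q$. Thus $\|o(B)\|_{\ell^{r,q}}$ is
equivalent to the seminorm used there.

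\begin{lemma}\label{lem:chain}
For every $A\geq1$, we have
$o_Q\lesssim_A\sup\{o_P:P\text{ a cube},\ AP\subset Q\}$.
\end{lemma}

\begin{proof}
We use Boman's chain argument; see \cite{IN}. Decompose the interior of
$Q$ into Whitney cubes $S$ with
$\ell(S)\simeq_A\dist(S,\partial Q)$ and $4AS\subset Q$. The cubes $2S$
have bounded overlap. Let $S_0$ contain the center of $Q$. Following the
segment from the center of $S$ to the center of $Q$, we obtain a chain of
distinct, successively touching Whitney cubes $S'$ from $S$ to $S_0$. By
convexity, $S\subset C_AS'$ for each of them. With $F=\V_QB\U_Q^{-1}$,
$$
 |\av F_{2S}-\av F_{2S_0}|\lesssim\sum_{S'}\fint_{2S'}|F-\av F_{2S'}|.
$$
Multiply by $|S|$, sum, and interchange the sums. This gives
$$
 \int_Q|F-\av F_{2S_0}|\lesssim\sum_S\int_{2S}|F-\av F_{2S}|
 \lesssim\sum_S|S|\,\kappa(2S,Q)^2o_{2S}.
$$
Finally,
$\sum_S|S|\kappa(2S,Q)^2\lesssim\int_Q(1+\gamma_Q^\sigma)\lesssim|Q|$.
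\end{proof}

Fix a smooth mollifier supported in the unit ball, and let $f^{(k)}$ be
the mollification of $f$ at scale $2^{-k}$. If $x\in P\in\D_0$ and
$\ell(P)=2^{-k}$, then
\begin{equation}\label{eq:moll}
 |f^{(k+1)}(x)-f^{(k)}(x)|+2^{-k}|\nabla f^{(k)}(x)|
 \lesssim\fint_{3P}|f-\av f_{3P}|.
\end{equation}
All our examples have $m=1$ and $V=1/U=w\in A_2$. In that case
\begin{equation}\label{eq:scalar}
 \Lambda=1/w,\qquad Gb=w|\nabla b|,\qquad
 o_Q(b)\simeq\av w_Q\fint_Q|b-\av b_Q|.
\end{equation}

\section{Proof of the oscillation theorem}

\subsection{The upper estimate}

\begin{proposition}\label{prop:upper}
Let $\Omega=\R^d$ or $\Omega=[0,3)^d$, let $K$ be $\delta$-standard, and
let $r,q$ be as in Theorem A. Suppose that
$H(x,y)=\sum_{i=1}^NF_i(x)F_i'(y)$, where the matrix functions
$F_i,F_i'$ are square integrable on bounded subsets of $\Omega$. Put
$$
 h_Q=\bigg(\fint_Q\fint_Q|H|^s\bigg)^{1/s},\qquad Q\in\D(\Omega).
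$$
If $h\in\ell^{r,q}$, then $\one_{\Omega\times\Omega}KH$ is the
off-diagonal kernel of an operator $T_H$ on $L^2(\R^d;\C^m)$ with
$\|T_H\|_{\Sch^{r,q}}\lesssim_N\|h\|_{\ell^{r,q}}$. If
$(r,q)=(d,\infty)$, then also $\DD(T_H)\lesssim_N\DD(h)$.
\end{proposition}

\begin{proof}
A block is a product $E=P\times P'$ of cubes in $\D_0$ of equal size
whose closures are disjoint and whose parents touch. The blocks form a
locally finite partition of the complement of the diagonal. Each $P$
occurs in boundedly many of them, and $|K|\lesssim|P|^{-1}$ on $E$.

Keep only the blocks that meet $\Omega\times\Omega$. Each lies in
$Q_E\times Q_E$ for some $Q_E\in\D(\Omega)$ with
$\ell(Q_E)\leq6\ell(P)$. Indeed, for $\Omega=[0,3)^d$ we must have
$\ell(P)\leq1$. We take $Q_E=\Omega$ if $\ell(P)=1$, and in all other
cases a triple containing both parents. The map $E\mapsto Q_E$ has bounded
multiplicity, and $\eta_E=(\fint_E|H|^s)^{1/s}\lesssim h_{Q_E}$.

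Let $T_E$ have kernel $\eta_E^{-1}\one_EKH$, with $T_E=0$ if $\eta_E=0$.
For finitely supported $c$, put $\Theta c=\sum_Ec_ET_E$. We claim that
\begin{equation}\label{eq:Theta}
 \|\Theta c\|_{\Sch^r}\lesssim\|c\|_{\ell^r},
 \qquad2d/(d+2\delta)<r<\infty.
\end{equation}
For $r=2$ this holds because the kernels are disjointly supported and
bounded in $L^2$.

Let $r<2$. On $E$, let $K_j$ be the conditional expectation of $K$ with
respect to the products of cubes from $\ch^j(P)$ and $\ch^j(P')$, and let
$K_{-1}=0$. Then $|K_j-K_{j-1}|\lesssim2^{-j\delta}|P|^{-1}$. Define
$T_{E,j}$ and $\Theta_j$ using this difference in place of $K$. The norm
of $\Theta_j:\ell^2\to\Sch^2$ is $O(2^{-j\delta})$. The range of $T_{E,j}$
lies in the span of the columns of $\one_SF_i$, $S\in\ch^j(P)$, so its
rank is at most $mN2^{jd}$. Hence the norm of $\Theta_j:\ell^1\to\Sch^1$
is $O(2^{jd/2-j\delta})$. By interpolation, its norm from $\ell^r$ to
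$\Sch^r$ is $O(2^{jd(1/r-1/2)-j\delta})$. This is summable in the stated
range.

Let $r>2$. For $P\in\D_0$ put
$$
 a_P=\sum_{P'}|c_{P\times P'}|,\qquad
 \tilde a_P=\sum_{k\geq0}2^{-kd}\sum_{S\in\ch^k(P)}a_S.
$$
Jensen's inequality gives
$\|\tilde a\|_{\ell^r}\leq\sum_k2^{-kd/r}\|a\|_{\ell^r}
\lesssim\|c\|_{\ell^r}$. By H\"older's inequality,
$$
 |\langle T_Ef,g\rangle|\lesssim|P|\inf_P\Psi,\qquad
 \Psi=(M|f|^{s'})^{1/s'}(M|g|^{s'})^{1/s'},
$$
where $M$ is the Hardy--Littlewood maximal operator. Since $s'<2$, we
have $\|\Psi\|_1\lesssim\|f\|_2\|g\|_2$. For $t>0$, write $c=c'+c''$,
where $c'$ is the restriction to the blocks with $\tilde a_P>t$.
Grouping by maximal cubes shows that
$$
 \sum_{P\subset S,\ \tilde a_P\leq t}a_P|P|\leq t|S|,\qquad S\in\D_0.
$$
The Carleson embedding lemma gives $\|\Theta c''\|\leq Ct$. Therefore
$$
 \#\{n:s_n(\Theta c)>2Ct\}\lesssim t^{-2}\|\Theta c'\|_{\Sch^2}^2
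 \lesssim t^{-2}\sum_{\tilde a_P>t}\tilde a_P^2.
$$
Integration against $t^{r-1}dt$ completes the proof of \eqref{eq:Theta}.

Extend $\Theta$ by continuity and interpolate to obtain
$\Theta:\ell^{r,q}\to\Sch^{r,q}$. Put $T_H=\Theta\eta$. The defining
series converges in $\Sch^{r+1}$, so $T_H$ has the required kernel.

For the last assertion, let $\eta^n$ be $\eta$ with its $n$ largest terms
deleted. Then
$\limsup_n\|\eta^n\|_{\ell^{d,\infty}}^d\leq\DD(\eta)\lesssim\DD(h)$.
The operator $T_H-\Theta\eta^n$ lies in $\Sch^2\subset\Sch^d$, where
$\DD$ vanishes. By \eqref{eq:KF},
$\DD(T_H)=\DD(\Theta\eta^n)\lesssim\|\eta^n\|_{\ell^{d,\infty}}^d$.
\end{proof}

\subsection{The lower estimate}
We use the following theorem of Rochberg and Semmes \cite{RS}; its
vector-valued Lorentz form is in \cite[Section 5]{LLSW}. Suppose that
$\mathbf u_Q,\mathbf v_Q$, $Q\in\D$, are supported in $AQ$ and have
$L^\sigma$ norms $O(|Q|^{1/\sigma-1/2})$, where $\sigma>2$. Then
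\begin{equation}\label{eq:NWO}
 \|\{\langle S\mathbf u_Q,\mathbf v_Q\rangle\}\|_{\ell^{r,q}}
 \lesssim\|S\|_{\Sch^{r,q}},\qquad1<r<\infty,\quad1\leq q\leq\infty.
\end{equation}

\begin{proposition}\label{prop:lower}
There is $A\geq1$ such that, if $\Omega$ is a cube or $\R^d$,
$1<r<\infty$ and $1\leq q\leq\infty$, then
$$
 \|\{o_Q:Q\in\D,\ AQ\subset\Omega\}\|_{\ell^{r,q}}
 \lesssim\|C^\Omega_{B,T}\|_{\Sch^{r,q}}.
$$
If $\Omega$ is a cube, then also
$o_\Omega\lesssim\|C^\Omega_{B,T}\|_{\Sch^{r,q}}$.
\end{proposition}

\begin{proof}
We absorb the variation of the kernel, as in \cite{HytJac}. Apply
non-degeneracy at the center of a cube $Q$, with $t$ a large fixed
multiple of $\ell(Q)$. We obtain separated translates
$Q_1,Q_2\subset AQ$ of $Q$, one of which is $Q$, and a number $k_Q$ such
that
$$
 |k_Q|\gtrsim|Q|^{-1},\qquad|K-k_Q|\leq|k_Q|/6\quad\text{on }Q_1\times Q_2.
$$
Let $z=e_a^*\V_QB\U_Q^{-1}e_b$ be the entry with the largest mean
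oscillation on $Q$. Then
$$
 o_Q\lesssim J:=\fint_{Q_1}\fint_{Q_2}|z(x)-z(y)|\,dy\,dx
 \leq2\fint_{Q_1}|z-\av z_{Q_2}|+\fint_{Q_2}|z-\av z_{Q_1}|.
$$
One of the last two averages is at least $J/3$. Hence there are
unimodular functions $\varphi,\psi$, one of them constant, with
$$
 \bigg|\fint_{Q_1}\fint_{Q_2}(z(x)-z(y))\varphi(y)\overline{\psi(x)}
 \,dy\,dx\bigg|\geq J/3.
$$
Put
$$
 \mathbf u_Q=|Q|^{-1/2}\one_{Q_2}\varphi\,U^{1/2}\U_Q^{-1}e_b,\qquad
 \mathbf v_Q=|Q|^{-1/2}\one_{Q_1}\psi\,V^{-1/2}\V_Qe_a.
$$
Both are bounded by $C|Q|^{-1/2}\one_{AQ}\gamma_{AQ}$. Let
$S=V^{1/2}C^\Omega_{B,T}U^{-1/2}$. If $AQ\subset\Omega$, then
$$
 |\langle S\mathbf u_Q,\mathbf v_Q\rangle|
 \geq|Q||k_Q|(J/3-J/6)\gtrsim o_Q.
$$
Now \eqref{eq:NWO} gives the first assertion. We also have
$o_Q\lesssim\|S\|$ for every cube with $AQ\subset\Omega$, so
Lemma~\ref{lem:chain} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem A]
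The lower bound is Proposition~\ref{prop:lower}. If $o(B)\in\ell^{r,q}$,
then Lemma~\ref{lem:JN} gives $\lambda\in\ell^{r,q}$. In particular
$V^{1/2}B$ and $BU^{-1/2}$ are in $L^2_\loc$. Apply
Proposition~\ref{prop:upper} to $H_B$ and use \eqref{eq:H}.
\end{proof}

\section{The cut-off theorem}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem B(i)]
By \eqref{eq:Lambda} we may assume $p>1$, and then $r=(d-1)p>1$.
Proposition~\ref{prop:lower} gives $o(B)\in\ell^r$. Let $f$ be the
arctangent of the real or imaginary part of an entry of $B$. Since
$p/d'=r/d\leq1$, \eqref{eq:Lambda} gives
$$
 \fint_Q|f-\av f_Q|\lesssim\min\{1,\av\Lambda_Qo_Q\}
 \leq\av\Lambda_Q^{p/d'}o_Q^{r/d}.
$$
Fix a cube $Q_0$, and sum \eqref{eq:moll} over the $P\in\D_0$ of side
$2^{-k}$ that meet $Q_0$. By H\"older's inequality,
$$
 \int_{Q_0}|\nabla f^{(k)}|
 \lesssim\bigg(\sum_P2^{-kd}\av\Lambda_{3P}^p\bigg)^{1/d'}
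 \bigg(\sum_Po_{3P}^r\bigg)^{1/d}.
$$
As $k\to\infty$, the first factor stays bounded and the second tends to
zero. Hence $\nabla f=0$ in distributions, and $B$ is constant.
\end{proof}

\subsection{Cut-offs at most $d$}
Let $w=|1-|x||^a$ with $0<a<1$, and $V=1/U=w$. We have
$$
 \av{w^{\pm1}}_Q\simeq(\ell(Q)+\dist(Q,\mathbb S^{d-1}))^{\pm a},
$$
so $w\in A_2$. Let $b$ be the indicator of the unit ball. Then $o_Q(b)=0$
unless $Q$ meets the sphere. There are $O(1+\ell^{1-d})$ such cubes of
side $\ell$ in $\D$, and \eqref{eq:scalar} gives
$o_Q(b)\lesssim\ell^a\min\{1,\ell^{-d}\}$ for each. By Theorem A,
$$
 C_{b,R_j}\in\Sch^r\qquad\text{for }r>(d-1)/a.
$$
Also $\Lambda\in L^p_\loc$ for $p<1/a$. The choice $(d-1)/r<a<1/p$ proves
Theorem B(ii). If $1/d'\leq a<1$, part (i) shows that
$r_*(U,V)=(d-1)/a$. This gives every value in $(d-1,d]$. For general
weights, part (i) and \eqref{eq:Lambda} give $r_*(U,V)>d-1$.

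\subsection{Cut-offs larger than $d$}
Let $r_0>d$ and $\alpha=1-(d-1)/r_0\in(1/d,1)$. Enumerate the rationals
as $t_1,t_2,\dots$ and put
$$
 V=1/U=w=1+\sum_i2^{-i}|x_1-t_i|^{-\alpha}.
$$
The summands have a common $A_1$ constant, so $w\in A_1$. We complete the
proof of Theorem B by showing that $r_*(U,V)=r_0$.

Let $b\in C_c^\infty$ and $r>r_0$. Only cubes meeting the support of $b$
matter. Those of side $\ell>1$ satisfy $o_Q(b)\lesssim\ell^{-d}$, and
there are boundedly many of each size. For $\ell\leq1$ we have
$o_Q(b)\lesssim\ell\av w_Q$. Since $\alpha r>1$, the cubes of this size
satisfy
$$
 \sum_Q\ell^r\lesssim\ell^{r-d},\qquad
 \sum_Q\big(\ell\av{|x_1-t_i|^{-\alpha}}_Q\big)^r
 \lesssim\ell^{(1-\alpha)r-(d-1)},
$$
uniformly in $i$. Both exponents are positive. Summing over the scales and
using Minkowski's inequality in $i$, we obtain $o(b)\in\ell^r$. Thus
$r_*\leq r_0$.

Conversely, let $o(b)\in\ell^{r}$ with $r=r_0$. Let $\epsilon_k$ be the
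$\ell^r$ norm of $o(b)$ over the cubes of side $3\cdot2^{-k}$, so that
$\epsilon_k\to0$. We have $\av w_Q\geq1$, and
$\av w_Q\gtrsim2^{-i}\ell(Q)^{-\alpha}$ if $Q$ meets $\{x_1=t_i\}$. By
\eqref{eq:moll} and \eqref{eq:scalar},
\begin{align*}
 \sup_t\|(b^{(k+1)}-b^{(k)})(t,\cdot)\|_{L^r(\R^{d-1})}
 &\lesssim2^{-k(d-1)/r}\epsilon_k,\\
 \|\nabla b^{(k)}(t_i,\cdot)\|_{L^r(\R^{d-1})}
 &\lesssim2^i2^{k(1-\alpha-(d-1)/r)}\epsilon_k=2^i\epsilon_k.
\end{align*}
By the first estimate, the maps $t\mapsto b^{(k)}(t,\cdot)$ converge
uniformly to a continuous map $\R\to L^r_\loc(\R^{d-1})$ that represents
$b$. By the second, its value at each rational $t$ is a constant
function. So $b$ depends only on $x_1$. Each value of $o(b)$ is then
repeated infinitely often. Hence $o(b)=0$ and $b$ is constant. \qed

\section{The Sobolev characterization}

\subsection{Necessity}
For $B\in W^{1,1}_\loc$, put $\Gamma_k=V^{1/2}(\partial_kB)U^{-1/2}$ and
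$\Gamma=(\Gamma_1,\dots,\Gamma_d)$, so that $GB=|\Gamma|$. For almost
every $x$, as cubes $Q\ni x$ shrink,
\begin{equation}\label{eq:diff}
 \frac1{\ell(Q)}\fint_Q|B(y)-B(x)-(y-x)\cdot\nabla B(x)|\,dy\to0;
\end{equation}
see \cite[Section 6.1]{EG}. Also $\U_Q\to U^{1/2}(x)$ and
$\V_Q\to V^{1/2}(x)$. Therefore
\begin{equation}\label{eq:limit}
 \frac{o_Q}{\ell(Q)}\to\int_{[-1/2,1/2]^d}|z\cdot\Gamma(x)|\,dz
 \simeq GB(x).
\end{equation}

\begin{proof}[Proof of Theorem C(i)]
We average over scales, as in the unweighted theory; compare \cite{BoSa}.
Let $B\in L^1_\loc$ and
$\mathcal N=\|C^\Omega_{B,T}\|_{\Sch^{d,\infty}}<\infty$. Fix a cube $Q_0$
whose closure lies in the interior of $\Omega$. Put
$$
 g_k=\sum_P2^ko_{3P}\one_P,\qquad\text{so that}\qquad
 \|g_k\|_d^d=\sum_Po_{3P}^d,
$$
where $P\in\D_0$ runs over the cubes of side $2^{-k}$ meeting $Q_0$. The
generations $N<k\leq2N$ involve at most $C_{Q_0}2^{2Nd}$ cubes. For large
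$N$, Proposition~\ref{prop:lower} applies to all of them and gives
$$
 \sum_{N<k\leq2N}\|g_k\|_d^d
 \lesssim\mathcal N^d\sum_{n\leq C_{Q_0}2^{2Nd}}\frac1n
 \lesssim\mathcal N^dN.
$$
Thus $\liminf_k\|g_k\|_d\lesssim\mathcal N$, with a constant independent
of $Q_0$.

If $B\in W^{1,1}_\loc$, then \eqref{eq:limit} and Fatou's lemma give
$\|GB\|_{L^d(Q_0)}\lesssim\mathcal N$. Now let $Q_0$ exhaust $\Omega$.

Next let $\Omega=\R^d$ and $\Lambda\in L^{d'}_\loc$. For large $k$,
\eqref{eq:moll} and \eqref{eq:Lambda} give
$$
 |\nabla B^{(k)}|\lesssim g_k\,M(\one_{2Q_0}\Lambda)\quad\text{on }Q_0.
$$
The second factor is a fixed function in $L^{d'}$. By H\"older's
inequality, a subsequence of $\nabla B^{(k)}$ is uniformly integrable on
$Q_0$. Its weak $L^1$ cluster point is the distributional gradient of $B$
in the interior of $Q_0$.
\end{proof}

\subsection{From a Poincar\'e inequality to the weak estimate}

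\begin{proposition}\label{prop:count}
Let $\Omega\subset\R^d$ be measurable and $0\leq g\in L^d(\Omega)$.
Suppose that $o_Q\leq\|g\|_{L^d(Q)}$ for all cubes $Q\subset\Omega$. Then
$\lambda_Q\lesssim\|g\|_{L^d(Q)}$ for these cubes, and
$$
 \|\lambda\|_{\ell^{d,\infty}(\D(\Omega))}\lesssim\|g\|_{L^d(\Omega)}.
$$
If $\Omega=\R^d$, then $\lambda_Q^d$ is summable over the ancestors of
any fixed cube of $\D$.
\end{proposition}

\begin{proof}
Let $d\mu=g^d\,dx$. Since $\sum_{P\in\ch^k(Q)}o_P^d\leq\mu(Q)$, the
estimate \eqref{eq:JN} with $p\geq d$ gives
$\lambda_Q\lesssim\mu(Q)^{1/d}$.

We claim that there is an integer $k\geq2$ such that
\begin{equation}\label{eq:rec}
 \lambda_Q\leq\tfrac12\lambda_{\widehat R}+C\mu(Q\setminus R)^{1/d}
 \qquad\text{for all }Q\subset\Omega,\ R\in\ch^k(Q),
\end{equation}
where $\widehat R$ is the parent of $R$. Choose a child $P_0\neq R$ of
$\widehat R$ and put $X=B_{P_0}$. By \eqref{eq:norms}, we have
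$\lambda_Q\lesssim\|B-X\|_Q$. Since
$\rho_{\widehat R}(B_{\widehat R}-X)\leq2^do_{\widehat R}$, we also have
\begin{equation}\label{eq:inner}
 \|\one_R(B-X)\|_Q\lesssim2^{-kd(1/\tau-1/\sigma)}\|B-X\|_{\widehat R}
 \lesssim2^{-kd(1/\tau-1/\sigma)}\lambda_{\widehat R}.
\end{equation}
These constants do not depend on $k$.

Suppose that $P,P'\in\ch^k(Q)\setminus\{R\}$ share a face. Let
$S\subset P\cup P'$ be the cube consisting of the two halves adjacent to
that face. Then
$$
 \rho_Q(B_P-B_{P'})\lesssim_ko_P+o_S+o_{P'}
 \leq3\mu(Q\setminus R)^{1/d}.
$$
Since $d\geq2$, every $P\neq R$ is joined to $P_0$ by a chain of such
pairs. It follows that
$$
 \|\one_P(B-X)\|_Q\lesssim_k\lambda_P+\rho_Q(B_P-X)
 \lesssim_k\mu(Q\setminus R)^{1/d}.
$$
Sum over $P\neq R$, add \eqref{eq:inner}, and fix $k$ large. This proves
\eqref{eq:rec}.

We now work in one of the dyadic systems that form $\D$. For each
$Q\subset\Omega$, choose $R(Q)\in\ch^k(Q)$ of largest $\mu$-measure. Let
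$\pi Q$ be its parent and put $\beta_Q=\mu(Q\setminus R(Q))^{1/d}$. The
sequence $\lambda$ is bounded, so iteration of \eqref{eq:rec} gives
$$
 \lambda_Q\leq C\sum_{j\geq0}2^{-j}\beta_{\pi^jQ}.
$$
The map $\pi$ is injective and $\ell^{d,\infty}$ is normable. It
therefore suffices to estimate $\beta$.

Fix $t>0$. Call a cube in $\Omega$ heavy if its $\mu$-measure exceeds
$2^{-kd}t^d$, and branching if it has at least two heavy children. Any
$n$ branching cubes and their heavy children form a finite forest under
inclusion with at least $n$ branch points. This forest has at least $n$
minimal elements, which are disjoint and heavy. So there are at most
$2^{kd}t^{-d}\mu(\Omega)$ branching cubes.

If $\beta_Q>t$, then $R(Q)$ and another member of $\ch^k(Q)$ are heavy.
Their smallest common ancestor is branching and lies fewer than $k$
generations below $Q$. Hence
$$
 \#\{Q:\beta_Q>t\}\leq k2^{kd}t^{-d}\mu(\Omega),
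$$
which proves the weak estimate.

Finally, let $\Omega=\R^d$ and let $Q_0\subset Q_1\subset\cdots$ be
successive ancestors. By \eqref{eq:rec},
$$
 \lambda_{Q_n}\leq\tfrac12\lambda_{Q_{n-k+1}}
 +C\mu(Q_n\setminus Q_{n-k})^{1/d},\qquad n\geq k,
$$
and $\sum_n\mu(Q_n\setminus Q_{n-k})\leq k\mu(\R^d)$. Take $\ell^d$ norms
over $k\leq n\leq N$, absorb the first term, and let $N\to\infty$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem C(ii)]
The reverse inequality on cubes implies \eqref{P} by the second assertion
of Proposition~\ref{prop:lower}. Now assume \eqref{P} and
$GB\in L^d(\Omega)$. Translations and dilations preserve the hypotheses
and both sides of the inequality, so we may take $\Omega=[0,3)^d$ or
$\R^d$. Apply Proposition~\ref{prop:count} with $g=C\,GB$, then
\eqref{eq:H} and Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem C(iii)]
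The first statement follows from (i) and (ii). For the converse, assume
\eqref{S}. Modulo constants, the symbols with $o(B)\in\ell^{d,\infty}$
form a Banach space that embeds continuously in $L^1_\loc$, by
\eqref{eq:Lambda} and Fatou's lemma. For each cube $Q$, the closed graph
theorem and \eqref{S} give $\|\nabla B\|_{L^1(Q)}\leq C_Q\|GB\|_d$. Take
$B=\epsilon e^{\mathrm ix_1/\epsilon}F$ with $F\in C_c^\infty$, and let
$\epsilon\to0$. Since $|V^{1/2}||U^{-1/2}|\in L^d_\loc$, we obtain
$$
 \|F\|_{L^1(Q)}\leq C_Q\|V^{1/2}FU^{-1/2}\|_d.
$$
By mollification and dominated convergence, this extends to bounded
compactly supported $F$. Take $F=fV^{-1/2}e_ae_b^*U^{1/2}$, where $f$ is
bounded and vanishes outside $Q\cap\{\Lambda\leq L\}$. Summing over $a,b$
gives $\int\Lambda|f|\leq m^2C_Q\|f\|_d$ for every $L$. Hence
$\Lambda\in L^{d'}(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem C(iv)]
Condition \eqref{RH} on one cube $Q$ gives $\Lambda\in L^{d'}(Q)$. The
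$L^1$ Poincar\'e inequality for $\V_QB\U_Q^{-1}$ and H\"older's
inequality give
$$
 o_Q\lesssim\ell(Q)\fint_Q|\V_QV^{-1/2}|\,GB\,|U^{1/2}\U_Q^{-1}|
 \lesssim\|GB\|_{L^d(Q)}.
$$
Thus \eqref{P} holds, and (iii) applies.
\end{proof}

\section{The Weyl law}

Let $\Phi=(\Phi_1,\dots,\Phi_d)$ consist of smooth compactly supported
matrix functions. Choose $\chi\in C_c^\infty$ equal to one near their
supports, and put
$$
 H^\Phi(x,y)=\chi(y)\,(x-y)\cdot\Phi(x).
$$

\begin{lemma}\label{lem:rem}
Let $B\in W^{1,1}_\loc$ and $0\leq g\in L^d$, and suppose that
$o_Q\leq\|g\|_{L^d(Q)}$ for all cubes. Let $h$ be the sequence in
Proposition~\ref{prop:upper} for $H=H_B-H^\Phi$. Then $\Gamma\in L^d$,
$h\in\ell^{d,\infty}$ and
$$
 \DD(h)\lesssim\|\Gamma-\Phi\|_d^d.
$$
The constant does not depend on $g$, $\Phi$ or $\chi$.
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, $|\Gamma|\lesssim g$ almost everywhere. For
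$\psi\geq0$ we have the elementary bound
\begin{equation}\label{eq:easy}
 \#\{Q\in\D:\ell(Q)\inf_Q\psi>t\}
 \leq\int\sum_{Q\ni x,\ \ell(Q)\psi(x)>t}\frac{dx}{|Q|}
 \lesssim t^{-d}\|\psi\|_d^d.
\end{equation}
Let $h^\Phi$ be the sequence associated with $H^\Phi$. It vanishes unless
$Q$ meets the support of $\Phi$, and
$h_Q^\Phi\leq C_{\Phi,\chi}\min\{\ell(Q),|Q|^{-2/s}\}$. Since
$h\lesssim\lambda+h^\Phi$, Proposition~\ref{prop:count} gives
$h\in\ell^{d,\infty}$.

Let $x$ satisfy \eqref{eq:diff} and be a Lebesgue point of $g^d$,
$V^{1/2}$ and $U^{-1/2}$. As $Q\ni x$ shrinks, the function
$$
 \ell(Q)^{-1}\big(H_B(y,z)-(y-z)\cdot\Gamma(x)\big)
$$
tends to zero in normalized measure on $Q\times Q$. Its normalized
$L^\tau$ norm stays bounded, by \eqref{eq:H} and
$\lambda_Q\lesssim\|g\|_{L^d(Q)}$. Since $s<\tau$, its normalized $L^s$
norm tends to zero. Therefore
\begin{equation}\label{eq:pointwise}
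 \limsup_{Q\ni x,\ \ell(Q)\to0}h_Q/\ell(Q)
 \leq\sqrt d\,|\Gamma(x)-\Phi(x)|.
\end{equation}

For $\epsilon>0$, put $\psi=M|\Gamma-\Phi|+\epsilon e^{-|x|}$. This
function is lower semicontinuous and exceeds $|\Gamma-\Phi|$ almost
everywhere. Call $Q\in\D$ good if $h_Q\leq\sqrt d\,\ell(Q)\inf_Q\psi$.
Let $Z_n$ be the set of $x$ with $|x|\leq n$ such that every $Q\in\D$
with $x\in Q$ and $\ell(Q)\leq1/n$ is good. By \eqref{eq:pointwise},
these measurable sets increase to a set of full measure. Every cube of
$\D$ is of one of the following three types.

\emph{Good cubes.} By \eqref{eq:easy}, they contribute at most
$C\|\psi\|_d^d$ to $\DD(h)$.

\emph{Cubes that meet $Z_n$ and have side larger than $1/n$.} They all
lie in the ancestor chains of finitely many cubes. On this family
$\lambda\in\ell^d$ by Proposition~\ref{prop:count}, and
$h^\Phi\in\ell^d$. Their contribution is zero.

\emph{Cubes contained in $Z_n^c$.} By Proposition~\ref{prop:count} with
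$\Omega=Z_n^c$, the sequence $\lambda$ contributes at most
$C\int_{Z_n^c}g^d$. The terms of $h^\Phi$ with $\ell(Q)>1$ are in
$\ell^d$. Its other nonzero terms come from cubes in $Y\setminus Z_n$,
where $Y$ is a fixed bounded set. By \eqref{eq:easy}, they contribute at
most $C_{\Phi,\chi}|Y\setminus Z_n|$.

Let $n\to\infty$ to obtain $\DD(h)\lesssim\|\psi\|_d^d$. The maximal
theorem and $\epsilon\to0$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
It suffices to prove the second assertion. We use the Weyl law of Birman
and Solomyak \cite{BS}; see also \cite[Theorem 6.1]{Ponge}. If $S$ is a
classical matrix pseudodifferential operator of order $-1$ on $\R^d$, with
compactly supported kernel and principal symbol $\mathfrak p$, then
$$
 \lim_nn\,s_n(S)^d=\frac1{d(2\pi)^d}\int_{\R^d}\int_{\mathbb S^{d-1}}
 \|\mathfrak p(x,\xi)\|_{\Sch^d}^d\,d\xi\,dx.
$$
Write $I(\Phi)$ for the right side when
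$\mathfrak p=\mathrm i\nabla\mathfrak m(\xi)\cdot\Phi(x)$. The functional
$I$ is continuous on $L^d$.

The operator $T$ has a $1$-standard kernel $K(x-y)$. The function
$z_kK(z)$ is locally integrable and has Fourier transform
$\mathrm i\partial_k\mathfrak m$. Hence $KH^\Phi$ is the kernel of
$$
 S_\Phi=\sum_kM_{\Phi_k}(\mathrm i\partial_k\mathfrak m)(D)M_\chi.
$$
The frequencies near zero contribute a smooth compactly supported kernel.
So $S_\Phi$ is an operator of the above type, and
$n\,s_n(S_\Phi)^d\to I(\Phi)$.

Let $S=V^{1/2}C_{B,T}U^{-1/2}$. It is compact by
Propositions~\ref{prop:count} and~\ref{prop:upper}. The off-diagonal
kernel of $S-S_\Phi$ is $K(H_B-H^\Phi)$, and $H_B-H^\Phi$ is a sum of at
most $2d+2$ products. Proposition~\ref{prop:upper} and
Lemma~\ref{lem:rem} give
$$
 \DD(S-S_\Phi)\lesssim\|\Gamma-\Phi\|_d^d.
$$
Let $\Phi\to\Gamma$ in $L^d$. By \eqref{eq:KF}, the upper and lower
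limits of $n\,s_n(S)^d$ both equal $I(\Gamma)$.
\end{proof}

\section{Failure of the Sobolev characterization}

We prove Theorem E. Write $x=(x_1,x')$, $w=(1+|x_1|)^a$ and
$d_Q=1+\dist(Q,\{x_1=0\})$. For $\beta>-1$,
\begin{equation}\label{eq:power}
 \av{(1+|x_1|)^\beta}_Q\simeq(d_Q+\ell(Q))^\beta.
\end{equation}
Thus $w\in A_2$. Since $\Lambda$ is locally bounded, Theorem C(i) gives
one half of \eqref{S} for every $a$. If $a<1/d'$, then \eqref{eq:power}
with $\beta=-ad'$ gives \eqref{RH}, hence \eqref{P} and \eqref{S}.

Call $Q$ central if $\ell(Q)>d_Q$. On any other cube $w$ is comparable
to a constant. By \eqref{eq:scalar} and the ordinary Poincar\'e
inequality,
\begin{equation}\label{eq:central}
 o_Q(b)\lesssim
 \begin{cases}
  \ell(Q)^a\av{|b|}_Q&\text{if $Q$ is central},\\
  \|Gb\|_{L^d(Q)}&\text{otherwise}.
 \end{cases}
\end{equation}

\subsection{The case $a>1/d'$}
Let $b=\min\{1,\max\{x_1,0\}\}$ and $Q=[-L,L)^d$. For large $L$ we have
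$o_Q(b)\simeq L^a$ and $\|Gb\|_{L^d(Q)}\simeq L^{1/d'}$. So \eqref{P}
fails.

To prove \eqref{S}, let $b\in\dot W^{1,d}_{V,U}$. The function
$(1+|t|)^{-ad'}$ is integrable on $\R$. By H\"older's inequality along
lines, the limits $c_\pm(x')=\lim_{t\to\pm\infty}b(t,x')$ exist almost
everywhere, $c_+-c_-\in L^d(\R^{d-1})$, and $b(t,\cdot)-c_\pm\to0$ in
$L^d(\R^{d-1})$. Since $\int\|\nabla b(t,\cdot)\|_d^d\,dt<\infty$, the
functions $c_\pm$ are constant. They are therefore equal, and we subtract
their common value from $b$. As $ad>d-1$, Hardy's inequality on half-lines
gives
$$
 \|(1+|x_1|)^{a-1}b\|_d\lesssim\|w\,\partial_1b\|_d.
$$
Put $g=Gb+(1+|x_1|)^{a-1}|b|$. On a central cube,
$|b|\lesssim\ell(Q)^{1-a}g$. So \eqref{eq:central} gives
$o_Q(b)\lesssim\|g\|_{L^d(Q)}$ for all cubes.
Proposition~\ref{prop:count} and Theorem A now prove \eqref{S}.

\subsection{The case $a=1/d'$}
Choose $\psi\in C_c^\infty((0,4))$ and
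$\phi\in C_c^\infty((-2,2)^{d-1})$ with values in $[0,1]$, such that
$\psi=1$ on $[1,3]$ and $\phi=1$ on $[-1,1]^{d-1}$. Let $L_n=2^{5n}$.
Choose $z_n\in\R^{d-1}$ so that the cubes $z_n+[-2L_n,2L_n]^{d-1}$ are
disjoint, and put
$$
 \phi_n(x')=L_n^{-1/d'}\phi\Big(\frac{x'-z_n}{L_n}\Big),\qquad
 f_n(x)=\psi\Big(\frac{\log_2x_1}n\Big)\phi_n(x'),
$$
with $f_n=0$ for $x_1\leq0$. Then $f_n\in C_c^\infty$,
$\|\phi_n\|_{L^d(\R^{d-1})}\simeq1$, and
\begin{equation}\label{eq:energy}
 \|Gf_n\|_d^d\lesssim\int_1^{2^{4n}}\big((nt)^{-d}+L_n^{-d}\big)t^{d-1}dt
 \lesssim n^{1-d}.
\end{equation}

Let $\mathcal F_n$ consist of the cubes $[-2^n,2^{n+1})\times Q'$ in $\D$
with $Q'\subset z_n+[-L_n,L_n]^{d-1}$. There are about $2^{4n(d-1)}$ of
them. On each, $f_n$ vanishes on the first third and equals $L_n^{-1/d'}$
on the last third. Hence $o_Q(f_n)\simeq2^{-4n/d'}$, and
\begin{equation}\label{eq:below}
 \|o(f_n)\|_{\ell^{d,\infty}(\mathcal F_n)}\gtrsim1.
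\end{equation}
By Theorem A, this and \eqref{eq:energy} show that \eqref{S} fails. By
Theorem C(iii), so does \eqref{P}.

To find a copy of $\ell^\infty$, we prove the three estimates
\begin{equation}\label{eq:three}
 \|o(f_n)\|_{\ell^{d,\infty}}\lesssim1,\qquad
 \DD(o(f_n))\lesssim n^{1-d},\qquad
 \|o(f_n)\|_{\ell^\infty}\lesssim2^{-n/d'}.
\end{equation}
Let $g_n=Gf_n+\one_{\{|x_1|<1\}}\phi_n$, so that $\|g_n\|_d\lesssim1$. If
$Q=I\times Q'$ is central, then $3Q\supset(-1,1)\times Q'$, and
$$
 o_Q(f_n)\lesssim\ell(Q)^{1/d'}\av{\phi_n}_{Q'}\leq\|\phi_n\|_{L^d(Q')}.
$$
With \eqref{eq:central}, this gives $o_Q(f_n)\lesssim\|g_n\|_{L^d(3Q)}$
for all cubes. Lemma~\ref{lem:chain} allows us to replace $3Q$ by $Q$.
The first estimate in \eqref{eq:three} now follows from
Proposition~\ref{prop:count}. The second follows from Lemma~\ref{lem:rem}
with $\Phi=0$, \eqref{eq:H} and \eqref{eq:energy}. For the third, a cube
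of side $\ell$ meeting the support of $f_n$ satisfies
$$
 o_Q(f_n)\lesssim(2^{4n}+\ell)^{1/d'}L_n^{-1/d'}\min\{1,2^{4n}/\ell\}
 \lesssim2^{-n/d'}.
$$

Let $\Sigma_n(N)$ be $N^{-1/d'}$ times the sum of the $N$ largest terms
of $o(f_n)$. By \eqref{eq:three},
$$
 \Sigma_n(N)\lesssim\min\{1,N^{1/d}2^{-n/d'}\},\qquad
 \limsup_{N\to\infty}\Sigma_n(N)\lesssim n^{-1/d'}.
$$
Starting with $N_1=1$, choose in turn $n_j>n_{j-1}$ and $N_{j+1}>N_j$ so
that $\|Gf_{n_j}\|_d\leq2^{-j}$ and
$$
 \Sigma_{n_j}(N)\leq2^{-j}\qquad\text{unless }N_j\leq N<N_{j+1}.
$$
Then $\sum_j\Sigma_{n_j}(N)\lesssim1$ for every $N$.

Put $b_j=f_{n_j}$ and $b=\sum_jc_jb_j$; the sum is locally finite. Since
$o_Q(b)\leq\sum_j|c_j|o_Q(b_j)$, any $N$ terms of $o(b)$ have sum at most
$CN^{1/d'}\sup_j|c_j|$. Thus
$\|o(b)\|_{\ell^{d,\infty}}\lesssim\sup_j|c_j|$. On the cubes of
$\mathcal F_{n_j}$ we have $b=c_jb_j$, so \eqref{eq:below} gives the
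reverse inequality. Theorem A completes the proof of Theorem E. \qed

\end{document}
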